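# Blow-up of solutions to a $p$-Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two free rigid convex particles lie at distance $\delta$ in a three-dimensional incompressible power-law medium. For every $1<p<\infty$ we find the sharp exponent with which the strain, averaged at the scale of the gap, blows up as $\delta\to0$. There are six regimes, in which squeezing, sliding and twisting dominate in turn. Except at the five transition values of $p$ we also obtain the exact leading terms of the strain and of the pressure. The formula for the strain holds pointwise, up to the particle surfaces, wherever its leading term does not vanish.

## 1 Introduction

Failure of a reinforced material often starts in the thin gaps between stiff particles. Gorb and Novikov [12] studied this effect in power-law media through a scalar prototype, the $p$-Laplace equation with two perfect conductors. Two of the three applications they name, deformation plasticity and non-Newtonian flow, are vectorial. In the incompressible case both are governed by the $p$-Stokes system

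$$\operatorname{div}\big(|Eu|^{p-2}Eu\big)=\nabla\pi,\qquad \operatorname{div}u=0,\qquad Eu=\nabla u+\nabla u^{T}.\tag{1}$$

We consider (1) in $\mathbb R^3$ outside two rigid particles at distance $\delta$, each free of net force and torque.

For the scalar prototype in $\mathbb R^3$ the blow-up exponent is $\min\{1,1/(p-1)\}$. We show that for (1) the strain $Eu$ in the gap has size $\delta^{-\gamma}$, where

$$\gamma=\max_{k=1,2,3}\ \min\Big\{\frac k2,\ \frac{4-k}{2(p-1)}\Big\}.\tag{2}$$

| $p$ | $(1,\frac43)$ | $(\frac43,\frac32)$ | $(\frac32,2)$ | $(2,3)$ | $(3,4)$ | $(4,\infty)$ |
|---|---|---|---|---|---|---|
| $\gamma$ | $\frac32$ | $\frac1{2(p-1)}$ | $1$ | $\frac1{p-1}$ | $\frac12$ | $\frac3{2(p-1)}$ |
| motion | squeeze | squeeze | slide, roll | slide, roll | twist | twist |

Thus the scalar model underestimates the concentration when $p<3/2$ and when $p>3$. We also identify the limit of $\delta^\gamma Eu$ as the unique solution of a nonlinear Reynolds problem in the plane.

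The system has no maximum principle, and for general $p$ we know of no local Lipschitz estimate for it in three dimensions. Our asymptotic formula therefore has two forms. It holds everywhere in the neck for averages over cells of the size of the gap, and it holds pointwise wherever the leading term is nonzero. We do not prove an $L^\infty$ upper bound where that term is small or zero. At $p=\frac43,\frac32,2,3,4$ we obtain the rate only up to logarithms.

Section 2 states the results. Section 3 treats the limit of touching particles, and Section 4 computes the constants for spheres. Section 5 contains the estimates in the neck, and Section 6 proves the main theorem. We first discuss earlier work.

Y. Gorb and A. Novikov [12] and G. Ciraolo and A. Sciammetta [5] obtained the scalar rates with barriers. H. Dong, Z. Yang and H. Zhu [10] found the leading term of the gradient for all $p>1$. They showed that it is set either by a flux or by a potential jump of the touching problem. This distinction reappears below for each type of motion. H. Dong and Z. Yang [9, §2.3] ask for an approach that avoids the maximum principle and extends to nonlinear systems. We give one for (1): a maximum principle enters only for the pressure of a limiting problem.

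J. Bao, H. Li and Y. Y. Li [4] treated linear elasticity, and H. Ammari, H. Kang, D. W. Kim and S. Yu [1] treated planar Stokes flow. H. Li and L. Xu [14] found the rate $(\delta|\log\delta|)^{-1}$ for (1) with $p=2$; see also [8]. These works rely on superposition.

A. Mikelić and R. Tapiéro [15] derived a nonlinear Reynolds law for power-law flow in a thin slab. G. Rodin [16] analyzed the prescribed squeezing of two spheres by lubrication theory, where the value $p=4/3$ appears. J. Han and H. Li [13] proved Liouville-type theorems for non-Newtonian flows in a slab. We need one that identifies nonzero Couette–Poiseuille flows.

M. Avellaneda and F. Lin [3] and S. Armstrong and C. Smart [2] developed, in homogenization, the idea of inheriting regularity from a limiting equation one scale at a time. We use it with the Reynolds equation as the limit. The final pointwise step is the classical blow-up method of partial regularity [11].

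## 2 Formulation and Main Results

For matrices put $A:B=\frac12\operatorname{tr}(AB^T)$, $|A|^2=A:A$ and $S(A)=|A|^{p-2}A$. Write $x=(x',z)$, $\hat z=(0,0,1)$ and $p'=p/(p-1)$. For a horizontal vector $b$ let $[b]=b\otimes\hat z+\hat z\otimes b$, so that $|[b]|=|b|$.

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $\mathcal B^1,\mathcal B^2\Subset\Omega$ be smooth convex domains that touch only at the origin. Near the origin their boundaries are graphs $z=\varphi_i(x')=q_i(x')+O(|x'|^3)$, where the $q_i$ are quadratic forms and $q=q_2-q_1$ is positive definite. Put $\mathcal B^2_\delta=\mathcal B^2+\delta\hat z$ and

$$h=\delta+\varphi_2-\varphi_1,\qquad \rho=(\delta+|x'|^2)^{1/2},\qquad t=(z-\varphi_1)/h .$$

The *neck* of radius $r$ is $N_r=\{|x'|<r,\ 0<t<1\}$. We fix a small $r_0$, so that $h\simeq\rho^2$ in $N_{2r_0}$.

Let $U\in W^{1,p}(\Omega)$ be divergence free and vanish near the particles. For small $\delta\ge0$ define

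$$u_\delta=\operatorname{argmin}\Big\{\int_\Omega|Eu|^p:\ u\in U+W_0^{1,p}(\Omega),\ \operatorname{div}u=0,\ Eu=0\text{ in }\mathcal B^1\cup\mathcal B^2_\delta\Big\}.\tag{3}$$

For $\delta>0$ this is the weak form of (1) with free particles. We denote the pressure by $\pi_\delta$.

The rigid motion of $\mathcal B^2_\delta$ minus that of $\mathcal B^1$ has the form

$$\ell_\lambda(x)=\big(a+\mu x'^\perp-(z-\delta)\omega,\ V+\omega\cdot x'\big).$$

We group the parameters as $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\Lambda_1\oplus\Lambda_2\oplus\Lambda_3=\mathbb R^6$. Here $\lambda_1=\mu$ is twisting, $\lambda_2=(a,\omega)$ is sliding and rolling, and $\lambda_3=V$ is squeezing. Let $\lambda^\delta$ be the parameters of $u_\delta$, and set

$$j=\#\{k\in\{1,2,3\}:\ kp<4\}.$$

**Proposition 2.1** *As $\delta\to0$, $u_\delta\to u_0$ in $W^{1,p}(\Omega)$ and $\lambda^\delta\to\lambda^0$. Moreover $\lambda^0_k=0$ for $k>j$.*

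So the motions with $k>j$ lock at contact. To define the forces they transmit we extend rigid motions into the medium. Fix a smooth function $\chi(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$. Choose functions $\chi_\delta$ equal to $\chi(t)$ in $N_{r_0}$, to $1$ near $\overline{\mathcal B^2_\delta}$, and to $0$ near $\overline{\mathcal B^1}\cup\partial\Omega$. They are smooth, with the origin omitted when $\delta=0$, and $\chi_\delta\to\chi_0$ in $C^2$ away from the origin. Set

$$\Phi_\delta\lambda=\operatorname{curl}(\chi_\delta A_\lambda),\qquad A_\lambda(\delta\hat z+y)=\int_0^1\sigma\,\ell_\lambda(\delta\hat z+\sigma y)\times y\,d\sigma .\tag{4}$$

Since $\operatorname{curl}A_\lambda=\ell_\lambda$, this divergence-free field is $0$ in $\mathcal B^1$ and $\ell_\lambda$ in $\mathcal B^2_\delta$.

The blow-up is governed by one quantity computed from $u_0$, which we call the *load*.

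* **Slip regime, $jp\ge3$.** Here $\gamma=j/2$ and the load is $\lambda^0_j$. Put $\kappa=j$.
* **Force regime, $jp<3$.** Here $\gamma=\frac{3-j}{2(p-1)}$. Put $\kappa=4/p$. The load is the generalized force on $\mathcal B^2$,
$$F(\nu)=-\int_\Omega S(Eu_0):E(\Phi_0\nu),\qquad \nu\in\Lambda_{j+1}.\tag{5}$$
This integral converges absolutely by (21) below.

We call $p=\frac43,\frac32,2,3,4$ *exceptional*.

In the variable $X=x'/\sqrt\delta$ the gap has height $H=1+q(X)$. The *Reynolds system* for a continuous shear rate $e(X,t)\in\mathbb R^2$, a field $T(X)$, a pressure $P\in C^1$ and $\lambda\in\mathbb R^6$ is

$$\begin{aligned}&|e|^{p-2}e=T+(t-\tfrac12)H\nabla P,\qquad H\int_0^1e\,dt=v_\lambda:=a+\mu X^\perp,\\ &\operatorname{div}\Big(H^2\int_0^1(t-\tfrac12)e\,dt\Big)=g_\lambda:=V+\omega\cdot X-\tfrac12v_\lambda\cdot\nabla(q_1+q_2).\end{aligned}\tag{6}$$

We solve it in $\mathbb R^2$ with

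$$|e|\le C(1+|X|)^{-\kappa},\qquad P(\infty)=0,\tag{7}$$

and define its reaction by $\mathcal F(\nu)=\int_{\mathbb R^2}(T\cdot v_\nu-Pg_\nu)\,dX$. The load enters through the conditions

$$\begin{aligned}\text{slip: }&\ \lambda_k=0\ \ (k<j),\qquad \lambda_j=\lambda_j^0,\qquad \mathcal F|_{\Lambda_k}=0\ \ (k>j);\\ \text{force: }&\ \lambda_k=0\ \ (k\le j),\qquad \mathcal F|_{\Lambda_{j+1}}=F,\qquad \mathcal F|_{\Lambda_k}=0\ \ (k>j+1).\end{aligned}\tag{8}$$

The *cell* at $x'$ is the part of the neck above the disc with center $x'$ and radius $h(x')$. Let $\langle f\rangle_{p,x'}$ be the $L^p$ mean of $f$ over this cell. Suprema over $x'$ are taken over $|x'|\le r_0/4$.

**Theorem 2.2** *Suppose $p\in(1,\infty)$ is not exceptional. Then (6)–(8) has exactly one solution, and $e\equiv0$ if and only if the load is zero. Evaluate $e$ and $P$ at $X=x'/\sqrt\delta$. As $\delta\to0$, for suitable constants $c_\delta$,*

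$$\sup_{x'}\big\langle\delta^\gamma Eu_\delta-[e]\big\rangle_{p,x'}\to0,\qquad \sup_{x'}\big\langle\delta^{\gamma(p-1)+1/2}(\pi_\delta-c_\delta)-P\big\rangle_{p',x'}\to0.\tag{9}$$

*Moreover, for every $\eta>0$,*

$$\big\|\delta^\gamma\nabla u_\delta-e\otimes\hat z\big\|_{L^\infty(N_{r_0}\cap\{|e|\ge\eta\})}\to0.\tag{10}$$

Let $\mathcal M_\delta=\sup_{x'}\langle Eu_\delta\rangle_{p,x'}$.

**Corollary 2.3** *(a) If $p$ is not exceptional, then*

$$\lim_{\delta\to0}\delta^\gamma\mathcal M_\delta=\max_X\|e(X,\cdot)\|_{L^p(0,1)},\qquad \liminf_{\delta\to0}\delta^\gamma\|Eu_\delta\|_{L^\infty(N_{r_0})}\ge\max|e|.$$

*(b) If $p$ is exceptional and $\delta$ is small, then $\delta^\gamma\mathcal M_\delta\le C|\log\delta|^{2/(p-1)}$. If the load is nonzero, then also $\delta^\gamma\mathcal M_\delta\ge c|\log\delta|^{-2/(p-1)}$.*

*(c) For every $p$ and every pair of particles there are $\Omega$ and $U$ with nonzero load. Hence the exponent (2) is sharp for all $1<p<\infty$.*

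## 3 Proof of Proposition 2.1

We use three standard facts [7]: Poincaré's inequality, Korn's inequality, and Bogovskii's theorem. The last says that for $f\in L^p$ of mean zero, the equation $\operatorname{div}b=f$ has a solution $b\in W_0^{1,p}$ with $\|\nabla b\|_p\le C\|f\|_p$. The constants are uniform over uniformly bi-Lipschitz images of a fixed Lipschitz domain. All three remain valid when $|\cdot|^p$ is replaced by a Young function, with constants depending on the $\Delta_2$ constants of that function and its conjugate.

By duality, $\operatorname{div}G=\nabla\pi$ implies the *pressure estimate* $\inf_c\|\pi-c\|_{p'}\le C\|G\|_{p'}$.

If $u=0$ on $\mathcal B^1$, then $\int|\nabla u|^p\le C\int|Eu|^p$ on the parts of the neck above the discs and annuli used below. Indeed, these sets are covered with bounded overlap by subsets of the size of the gap that have one face on $\partial\mathcal B^1$.

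For matrix fields bounded in $L^p$ of a probability space we also use

$$\|S(A)-S(B)\|_{p'}\le C\|A-B\|_p^{\min\{1,p-1\}},\qquad \int(S(A)-S(B)):(A-B)\ge c\|A-B\|_p^{\max\{2,p\}}.\tag{11}$$

Put $s(\rho)=\sum_k|\lambda_k|\rho^{-k}$. In the neck $|\partial_{x'}^\alpha\partial_z^nt|\le C\rho^{-|\alpha|-2n}$. The horizontal part of $A_\lambda$ is $O(s\rho^4)$ and its vertical part is $O(s\rho^3)$, with corresponding bounds for derivatives. Hence

$$|\partial_{x'}^\alpha\partial_z^n(\Phi_\delta\lambda)'|+\rho^{-1}|\partial_{x'}^\alpha\partial_z^n(\Phi_\delta\lambda)_3|\le Cs(\rho)\rho^{2-|\alpha|-2n}.\tag{12}$$

In particular $|\nabla\Phi_\delta\lambda|\le Cs(\rho)$. Note that $|N_r|\simeq r^4$ for $r\ge\sqrt\delta$.

**Lemma 3.1** *Let $\sqrt\delta\le r\le r_0/2$, $r>0$, and $\mathcal A_r=N_{2r}\setminus N_r$. Let $u,w\in W^{1,p}(\Omega)$ be divergence free.*

*(i) If $u=0$ in $\mathcal B^1$ and $u=\ell_\lambda$ in $\mathcal B^2_\delta$, then $r^4s(r)^p\le C\int_{\mathcal A_r}|Eu|^p$.*

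*(ii) If $w=0$ in both particles, there is a divergence-free $\tilde w\in W^{1,p}(\Omega)$, equal to $0$ in $N_r$ and to $w$ outside $N_{2r}$, with $\int_{\mathcal A_r}|\nabla\tilde w|^p\le C\int_{\mathcal A_r}|Ew|^p$.*

**Proof.** (i) Let $K^p=r^{-4}\int_{\mathcal A_r}|Eu|^p$. Integrate $\partial_zu'$ across the gap. The mean over the annulus of $|\ell_\lambda'|$ on the upper wall is $O(r^2K)$, and that of $|\int u'dz|$ is $O(r^4K)$. Incompressibility gives

$$\operatorname{div}'\!\int u'\,dz=\ell_\lambda'\cdot\nabla\varphi_2-V-\omega\cdot x'.\tag{13}$$

Test (13) with three fixed functions of $x'/r$ that are supported in the annulus and dual to the affine functions. This gives $|V|+r|\omega|\le Cr^3K$. The bound on $\ell'_\lambda$ then gives $|a|+r|\mu|\le Cr^2K$.

(ii) The scaling $(x',z)=(rX,r^2Z)$, $w=(v',rv_3)$ preserves incompressibility and makes $\mathcal A_r$ a uniformly Lipschitz domain. Let $\zeta(X)$ be $0$ for $|X|\le1$ and $1$ for $|X|\ge2$. The function $\nabla\zeta\cdot v'=-\operatorname{div}((1-\zeta)v)$ has mean zero. Take $\tilde v=\zeta v-b$, where $b$ is the Bogovskii solution of $\operatorname{div}b=\nabla\zeta\cdot v'$. Then $\|\nabla b\|_p\le C\|\partial_Zv'\|_p$, and scaling back gives the estimate. □

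We now prove the proposition. For $\delta=0$, part (i) gives $|\lambda^0_k|^pr^{4-kp}\to0$ as $r\to0$. So $\lambda_k^0=0$ for $k>j$, and (12) shows that $\Phi_\delta\lambda^0\to\Phi_0\lambda^0$ in $W^{1,p}(\Omega)$.

Write $u_0=v+\Phi_0\lambda^0+w$. Here $v\in U+W_0^{1,p}$ is divergence free and equals the rigid motion of $\mathcal B^1$ near both particles. Then $w$ vanishes in the particles. By (ii), $w$ is a $W^{1,p}$ limit of such fields $\tilde w$ that also vanish near the origin.

Fix one $\tilde w$. Cutting off the potential in (4) very near the origin, we get a smooth solenoidal field that equals $0$ near $\mathcal B^1$ and $\hat z$ near $\mathcal B^2$, outside a tiny ball. Push $\tilde w$ forward by the time-$\delta$ flow of this field. The result $\tilde w_\delta$ is divergence free, vanishes in $\mathcal B^1\cup\mathcal B^2_\delta$, and tends to $\tilde w$ in $W^{1,p}$. The competitors $v+\Phi_\delta\lambda^0+\tilde w_\delta$ show that $\limsup\|Eu_\delta\|_p\le\|Eu_0\|_p$.

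Every weak limit of $u_\delta$ is admissible for $\delta=0$, so it equals $u_0$. Uniform convexity and Korn's inequality give strong convergence. □

## 4 Spherical particles and the linear case $p=2$

For two balls of radius $R$ we have $H=1+|X|^2/R$ and $q_1+q_2=0$. System (6) then has the squeezing, sliding and twisting solutions

$$e=(p'+1)\frac{VX}{H^2}|2t-1|^{p'-2}(2t-1),\qquad e=\frac aH,\qquad e=\frac{\mu X^\perp}H.$$

The last two have $P=0$. The reactions that (8) requires to vanish do so by symmetry, and in the force regime $\mathcal F(\lambda)=\iint|e|^pH\,dt\,dX$. Uniqueness gives the following values, where $\mathrm B$ is the Beta function.

| $p$ | $\max\lvert e\rvert$ |
|---|---|
| $(1,\frac43)$ | $\frac{3\sqrt3}{16}(p'+1)\sqrt R\,\lvert V^0\rvert$ |
| $(\frac43,\frac32)$ | $\frac{3\sqrt3}{16}\Big(\dfrac{\lvert F\rvert}{\pi R^{3/2}\,\mathrm B(1+\frac p2,\frac{3p}2-2)}\Big)^{1/(p-1)}$ |
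| $(\frac32,2)$, if $\omega^0=0$ | $\lvert a^0\rvert$ |
| $(2,3)$, if $F$ vanishes on rolling | $\Big(\dfrac{(p-2)\lvert F\rvert}{\pi R}\Big)^{1/(p-1)}$ |
| $(3,4)$ | $\frac12\sqrt R\,\lvert\mu^0\rvert$ |
| $(4,\infty)$ | $\frac12\Big(\dfrac{\lvert F\rvert}{\pi R^{3/2}\,\mathrm B(1+\frac p2,\frac p2-2)}\Big)^{1/(p-1)}$ |

In the two sliding rows the maximum lies on the shortest segment between the balls, as in the scalar problem. For squeezing it lies on the walls at $|x'|=\sqrt{R\delta/3}$. For twisting it lies at $|x'|=\sqrt{R\delta}$.

For $p=2$ the load consists of the tangential force and the rolling torque, and $\gamma=1$. This agrees with the rate $(\delta|\log\delta|)^{-1}$ of [14], which is more precise than Corollary 2.3(b) in that case.

## 5 Estimates in the neck

In this section $\delta\ge0$ is small, $u$ is $u_\delta$ minus the rigid motion of $\mathcal B^1$, and $\lambda=\lambda^\delta$. Constants depend only on $p$, $r_0$ and the particles.

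Call $e:[0,1]\to\mathbb R^2$ a *profile* if $|e|^{p-2}e$ is affine in $t$. Profiles are the shear rates of Couette–Poiseuille flows. A family of profiles bounded in $L^p$ is precompact in $C[0,1]$.

Fix $x_0'$ with $|x_0'|\le r_0/2$ and $\rho=\rho(x_0')>0$, and let $h_0=h(x_0')$. Let $\|\cdot\|_r$ be the $L^p$ mean over $\{|x'-x_0'|<r\}\times(0,1)$ with respect to $dx'dt$. Set

$$m(r)=\|Eu\|_r+s(\rho),\qquad K(x_0')=m(\rho/4),\qquad \vartheta(r)=\frac r\rho+\frac{h_0}r .$$

**Lemma 5.1** *There are $\alpha>0$ and a profile $e_{x_0'}$ with $|e_{x_0'}|\le CK(x_0')$ such that*

$$\|Eu-[e_{x_0'}]\|_r\le CK(x_0')\,\vartheta(r)^\alpha\qquad\text{for }h_0\le r\le\rho/4.\tag{14}$$

**Proof.** In Steps 1–4 we fix $r$ with $\vartheta=\vartheta(r)$ below a small constant, and normalize $m(r)=1$. We call a quantity *small* if it is at most $C\vartheta^\sigma$ for some $\sigma=\sigma(p)>0$. All norms and integrals are averaged.

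*Step 1: flattening.* Let $L=r/h_0$ and $Q_L=\{|y'|<L\}\times(0,1)$. Define $\Theta(y',t)=(x',\varphi_1(x')+th(x'))$ with $x'=x_0'+h_0y'$. The matrix $B=\nabla\Theta/h_0$ satisfies $|B-I|+|\nabla B|\le Cr/\rho$ in $Q_L$.

The field $w=u-\Phi_\delta\lambda$ vanishes on both walls. So does its Piola transform $\hat w=h_0^{-1}(\det B)B^{-1}w\circ\Theta$, which is divergence free. Put

$$\hat u=\hat w+\big(h_0^{-1}(\Phi_\delta\lambda)'(\Theta(0,t)),\,0\big).$$

Then $\operatorname{div}\hat u=0$, $\hat u=0$ at $t=0$, and $\hat u=(v_0,0)$ at $t=1$, where $v_0$ is a constant with $|v_0|\le C$. By (12) and the inequalities of Korn and Poincaré,

$$\|\nabla\hat u\|\le C,\qquad\|\nabla\hat u-(\nabla u)\circ\Theta\|\le Cr/\rho.\tag{15}$$

Transform test fields in the same way and use (11). For every divergence-free $\psi\in W_0^{1,p}(Q_L)$ we get

$$\Big|\int S(E\hat u):E\psi\Big|\le C(r/\rho)^{\min\{1,p-1\}}\|\nabla\psi\|.\tag{16}$$

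This step does not use the smallness of $\vartheta$.

*Step 2: horizontal derivatives are small.* For horizontal $\xi$ with $|\xi|\le\sqrt L$, write $\Delta_\xi f=f(\cdot+\xi)-f$. Then

$$\Delta_\xi\hat u=\operatorname{curl}A,\qquad A=\int_0^1\hat w(\cdot+\sigma\xi)\times\xi\,d\sigma.$$

Let $\zeta(y')\ge0$ be a cutoff at scale $L$, equal to $1$ on $Q_{3L/4}$ and supported in $Q_{7L/8}$. The field $\psi=\operatorname{curl}(\zeta A)=\zeta\Delta_\xi\hat u+\nabla\zeta\times A$ is admissible in (16), and $\|\nabla\psi-\zeta\nabla\Delta_\xi\hat u\|\le CL^{-1/2}$.

Apply (16) to $\psi$ and to $\psi(\cdot-\xi)$, and subtract. It follows that $\int\zeta\,\Delta_\xi S(E\hat u):\Delta_\xi E\hat u$ is small. By (11) and Korn's inequality, $\Delta_\xi\nabla\hat u$ is small in $L^p(Q_{3L/4})$.

Let $f^\natural$ denote mollification in $y'$ at scale $\sqrt L$ with an even kernel. Then $\nabla\hat u-\nabla\hat u^\natural$ is small, while $\|\nabla'\hat u^\natural\|\le CL^{-1/2}$. So $\nabla'\hat u$ is small, and so is $\partial_t\hat u_3=-\operatorname{div}'\hat u'$. Put $e=\partial_t\hat u'$ and $\tau=|e|^{p-2}e$. On $Q_{3L/4}$ we have shown that $E\hat u-[e]$ is small in $L^p$ and that $\tau-\tau^\natural$ is small in $L^{p'}$.

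*Step 3: comparison with a Reynolds flow.* Let $\mathcal V$ be the closed space of $b\in L^p(Q_{L/2};\mathbb R^2)$, extended by zero, such that $\int_0^1b\,dt=0$ and $\operatorname{div}'\int_0^1tb\,dt=0$ in $\mathbb R^2$. For $b\in\mathcal V$ define

$$\psi'=\int_0^tb^\natural,\qquad \psi_3=-\int_0^t\operatorname{div}'\psi'.$$

The two constraints make $\psi$ vanish at $t=1$, so $\psi$ is admissible in (16). Also $\|\nabla\psi-b^\natural\otimes\hat z\|\le CL^{-1/2}\|b\|$. By Step 2, $|\int\tau\cdot b|$ is at most a small multiple of $\|b\|$.

Let $\bar e$ minimize the $L^p(Q_{L/2})$ norm over $e+\mathcal V$. Then $\bar\tau=|\bar e|^{p-2}\bar e$ annihilates $\mathcal V$. Taking $b=e-\bar e$ and using (11), we find that $e-\bar e$ is small.

Testing $\bar\tau$ with fields whose moments of order $0$ and $1$ in $t$ vanish gives $\bar\tau=T(y')+(t-\frac12)G(y')$. Testing with $(t-\frac12)\nabla^\perp\phi(y')$ gives $G=\nabla P$. Finally, $\bar e$ inherits from $e$ the relations

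$$\int_0^1\bar e\,dt=v_0,\qquad \operatorname{div}'\int_0^1(t-\tfrac12)\bar e\,dt=0.\tag{17}$$

*Step 4: regularity of the Reynolds flow.* Let $W(T,G)=\frac1{p'}\int_0^1|T+(t-\frac12)G|^{p'}dt$. Since $p'-2>-1$, the functions $|T+(t-\frac12)G|^{p'-2}$ are uniformly integrable in $t$ for $|T|+|G|=1$. Thus $W$ is $C^2$ off the origin, and the eigenvalues of its Hessian are comparable to $(|T|+|G|)^{p'-2}$.

Let $\Psi(G)=\min_T(W(T,G)-T\cdot v_0)$. The minimizer $T(G)$ satisfies $W_T=v_0$ and $W(T,G)\le W(0,G)+T\cdot v_0$. Hence $|T(G)|+|G|\simeq|v_0|^{p-1}+|G|$. The map $T(G)$ is Lipschitz, because its derivative is $-W_{TT}^{-1}W_{TG}$. The Hessian of $\Psi$ is a Schur complement of that of $W$, so its eigenvalues are comparable to $(|v_0|^{p-1}+|G|)^{p'-2}$.

Relations (17) say that $T=T(\nabla P)$ and $\operatorname{div}\nabla\Psi(\nabla P)=0$. For scalar equations with this ellipticity and $|v_0|\le C$, an $L^{p'}$ bound on $\nabla P$ in a disc gives a $C^\beta$ bound on $\nabla P$ in the concentric disc of half the radius [6, 17]. Decreasing $\beta$, we get $|\bar e(y',t)-\bar e(0,t)|\le C(|y'|/L)^\beta$ for $|y'|\le L/4$.

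*Step 5: iteration.* Let $D(r)$ be the minimum of $\|Eu-[e]\|_r$ over all profiles $e$. Steps 1–4 at a radius $R\ge4r$ give

$$D(r)\le Cm(R)\big((r/R)^\beta+(R/r)^{2/p}\vartheta(R)^\sigma\big).$$

We have $\vartheta(R)\le(R/r)\vartheta(r)$. Choose $R/r=\vartheta(r)^{-\iota}$ with $\iota>0$ small. With $m^*(r)=\sup_{r\le R\le\rho/4}m(R)$ we obtain, for some $\alpha>0$,

$$D(r)\le C\vartheta(r)^\alpha m^*(r).$$

If $\vartheta(r)$ is bounded below, this inequality is trivial.

Profiles do not depend on $x'$, so $m(r')\le m(r)+CD(r)$ for $r/2\le r'\le r$. Therefore $m^*(r/2)\le(1+C\vartheta(r)^\alpha)m^*(r)$. The sum of $\vartheta(r)^\alpha$ over dyadic $r\in[h_0,\rho/4]$ is bounded. Hence $m^*(h_0)\le CK$ and $D(r)\le CK\vartheta(r)^\alpha$.

The minimizing profiles at comparable radii differ in $L^p$ by at most $CK\vartheta(r)^\alpha$. Let $e_{x_0'}$ be a minimizer at the radius $\sqrt{h_0\rho}$, where $\vartheta$ is least. Summing the geometric series between this radius and $r$ gives (14). □

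**Lemma 5.2** *Let $u_n$ be solutions as above, with pressures $\pi_n$ and parameters $\delta_n,\lambda^n$. Suppose that $r_n\to0$, $\delta_n/r_n^2\to\hat\delta$ and $\lambda^n_k/(M_nr_n^k)\to\lambda_k$, where $M_n>0$. Put $X=x'/r_n$ and $H=\hat\delta+q$. Suppose $K_n(r_nX)/M_n$ is locally bounded in a connected open set $\mathcal O\subset\{H>0\}$. Then along a subsequence, locally in $\mathcal O$:*

* *$e_{r_nX}/M_n\to e(X,\cdot)$ uniformly, and $Eu_n/M_n\to[e]$ in $L^p(dX\,dt)$;*
* *$r_nM_n^{1-p}(\pi_n-c_n)\to P$ uniformly in $L^{p'}$ cell means, for suitable constants $c_n$;*
* *the limit solves (6), and $|e(X,t)|\le C\limsup K_n(r_nX)/M_n$.*

**Proof.** Compare (14) at two nearby centers. This shows that the profiles $e_{r_nX}/M_n$ are equicontinuous in $X$ up to errors that tend to zero. The Arzelà–Ascoli argument and (14) with $r=\sqrt{h_0\rho}$ give the first assertion.

By Poincaré's inequality $(u_n)_3/M_n=O(r_n^2)$ in $L^p$, so $\nabla'(u_n)_3/M_n\rightharpoonup0$. Thus $\partial_zu_n'/M_n\rightharpoonup e$. The wall conditions and (13) now give the last two equations of (6).

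By the pressure estimate, $r_nM_n^{1-p}\pi_n$ is within $O(r_n)$ of a constant, in $L^{p'}$ mean, on each doubled cell. Cells have width comparable to $r_n$ in $X$. So the cell means converge locally uniformly, after constants are subtracted, to a Lipschitz function $P(X)$.

Finally, test (1) with horizontal fields $\psi(X,Z)$, where $Z=z/r_n^2$. In the limit $\partial_Z(|e|^{p-2}e)=\nabla P$, which is the first equation of (6). □

The next lemma limits the energy that the outer flow can drive into the neck. Let

$$J(r)=\int_{N_r}|Eu|^p,\qquad \Sigma(r)=\int_{N_r}s(\rho)^p.$$

**Lemma 5.3** *For $\sqrt\delta\le r\le r_0$,*

$$J(r)\le C\big(r^4J(r_0)+\Sigma(r)\big).\tag{18}$$

**Proof.** Apply Lemma 3.1(ii) to $w=u-\Phi_\delta\lambda$, and compare $u$ with $\Phi_\delta\lambda+\tilde w$. Minimality gives

$$J(r)\le C\int_{\mathcal A_r}|Eu|^p+C\Sigma(2r).\tag{19}$$

We claim that there are $\theta\in(0,\frac18)$, $r_1>0$ and $C_1$ such that

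$$J(\theta r)\le\tfrac12\theta^4J(r)+C_1\Sigma(r)\qquad\text{whenever }\sqrt\delta\le\theta r,\ r\le r_1.\tag{20}$$

This implies (18) by iteration. Indeed, $r^{-4}\Sigma(r)$ is comparable to the mean of $s^p$ over $N_r$, and this mean is nonincreasing in $r$.

If the claim fails for a given $\theta$, there are solutions and radii $r_n\to0$ with $J(\theta r_n)>\frac12\theta^4J(r_n)+n\Sigma(r_n)$. Apply Lemma 5.2 with $M_n^p=r_n^{-4}J(r_n)$ and $\mathcal O=\{|X|<\frac34,\ H>0\}$. Then $\hat\delta\le\theta^2$ and $\lambda=0$. The condition $\int e\,dt=0$ forces $T=0$. Hence

$$\operatorname{div}\big(H^{p'+1}|\nabla P|^{p'-2}\nabla P\big)=0\ \text{ in }\mathcal O,\qquad\int_{\mathcal O}H^{p'+1}|\nabla P|^{p'}\le C.$$

On $|X|=\frac12$ we have $|\nabla P|\le C$, so we may assume $|P|\le C_2$ there. These constants do not depend on $\theta$.

Testing with $\min\{(\pm P-C_2)_+,1\}$ shows that $|P|\le C_2$ for $|X|<\frac12$. When $\hat\delta=0$ we also cut this test function off in $|X|<\varrho$. By Hölder's inequality the error is $O(\varrho^{(p'+4)/p'})$, which tends to zero with $\varrho$.

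Since $H\simeq\theta^2$ where $|X|\simeq\theta$, Caccioppoli's inequality gives

$$\int_{\theta<|X|<2\theta}H^{p'+1}|\nabla P|^{p'}\le C\theta^{4+p'}.$$

With (19) at the radius $\theta r_n$, this yields $\frac12\theta^4\le C\theta^{4+p'}$. That is false for small $\theta$. □

For $\delta=0$, Proposition 2.1 and Lemma 3.1(i) give $s(\rho)\le C\|Eu_0\|_p\,\rho^{-j}$. Hence $J(r)\le C\|Eu_0\|_p^p\,r^{4-jp}$. In the force regime, Hölder's inequality on dyadic annuli gives

$$\int_{N_r}|S(Eu_0)|\,|E\Phi_0\nu|\le C|\nu|\,\|Eu_0\|_p^{p-1}\,r^{3-jp},\qquad\nu\in\Lambda_{j+1}.\tag{21}$$

## 6 Proof of Theorem 2.2

We need three more lemmas. The first identifies the limit at scale $\sqrt\delta$. The second transfers it to scale $\delta$, and the third to individual points.

**Lemma 6.1** *Let $i\in\{0,1,2,3\}$ and $\kappa>0$, with $\kappa(p-1)+k>4$ for $i<k\le3$. For a solution of (6)–(7), the integral $\mathcal F$ converges absolutely on $\Lambda_k$ for $k>i$. The solution is determined by $\lambda_k$ for $k\le i$ and $\mathcal F|_{\Lambda_k}$ for $k>i$.*

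**Proof.** For large $|X|$ we have $|T|+|X|^2|\nabla P|\le C|X|^{-\kappa(p-1)}$, and so $|P|\le C|X|^{-1-\kappa(p-1)}$. For $\nu\in\Lambda_k$ we have $|v_\nu|\le C|X|^{2-k}$ and $|g_\nu|\le C|X|^{3-k}$. This gives absolute convergence.

Take two solutions with the same data. Put $\nu=\lambda-\bar\lambda$ and $f=P-\bar P$, and write $\tau=|e|^{p-2}e$. For $\eta>0$ the function $f_\eta=(|f|-\eta)_+\operatorname{sgn}f$ has compact support. Also $\nabla f=0$ almost everywhere on $\{f=0\}$. On $G_\eta=\{|f|>\eta\}\cup\{f=0\}$, system (6) therefore gives

$$\int_{G_\eta}\int_0^1(\tau-\bar\tau)\cdot(e-\bar e)\,H\,dt\,dX=\int_{G_\eta}(T-\bar T)\cdot v_\nu-\int f_\eta g_\nu .$$

As $\eta\to0$ the right side tends to $\mathcal F(\nu)-\bar{\mathcal F}(\nu)=0$. Thus $e=\bar e$, and $e$ determines $T$, $P$ and $\lambda$. □

**Lemma 6.2** *Let $u$ solve (1) in $\mathbb R^2\times(0,1)$, with $u=0$ at $t=0$ and $u$ constant at $t=1$. Suppose that $\nabla u$ is bounded in $L^p$ uniformly on unit cubes. Suppose also that, for some profile $e$, the mean of $|Eu-[e]|^p$ over $Q_L$ tends to zero as $L\to\infty$. Then $\nabla u=e\otimes\hat z$.*

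**Proof.** The field $u_*=(\int_0^te,0)$ solves (1) with an affine pressure $\pi_*$. Put $w=u-u_*$ and $\sigma=S(Eu)-S(Eu_*)-(\pi-\pi_*)I$, so that $\operatorname{div}\sigma=0$.

Fix a horizontal $\xi$ with $|\xi|\le1$, and let $\mathcal D=\Delta_\xi S(Eu):\Delta_\xi Eu\ge0$. Let $\zeta(y')\ge0$ be a cutoff at scale $L$, equal to $1$ on $Q_L$. Testing with $\zeta^2\Delta_\xi w$ gives

$$I:=\int\zeta^2\mathcal D=-\int(\Delta_\xi\sigma\,\nabla\zeta^2)\cdot\Delta_\xi w .$$

Tile the slab by unit cubes $Q$, and let $Q^*$ be the sevenfold horizontal enlargement of $Q$. Put

$$d_Q^2=\int_{Q^*}\mathcal D,\qquad a_Q=\|Ew\|_{L^p(Q^*)}^{\min\{1,p-1\}}.$$

Both are bounded. Sums below run over the $O(L^2)$ cubes near the support of $\zeta$. By hypothesis $L^{-2}\sum a_Q\to0$. The pressure estimate and Korn's inequality bound $\Delta_\xi\sigma$ in $L^{p'}$, and $w$ in $L^p$, by $Ca_Q$ on $Q$ and its neighbors.

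If $p\le2$, then (11) and Korn's inequality give $\|\Delta_\xi w\|_{L^p(Q)}\le Cd_Q$.

If $p>2$, then (11) for the inverse of $S$ gives $\|\Delta_\xi S(Eu)\|_{L^{p'}(Q^*)}\le Cd_Q$. The pressure estimate then gives $\|\Delta_{-\xi}\Delta_\xi\sigma\|_{L^{p'}(Q)}\le Cd_Q$. In this case we move the difference $\Delta_\xi$ from $w$ onto the other factor.

In both cases

$$I\le\frac CL\sum_Q(\max_Q\zeta)\,d_Qa_Q+\frac C{L^2}\sum_Qa_Q^2\le C\Big(\frac{I}{L^2}\sum_Qa_Q^2\Big)^{1/2}+\frac C{L^2}\sum_Qa_Q .$$

Thus $I\to0$ as $L\to\infty$, and $\mathcal D=0$. So $Eu$ does not depend on $y'$. Hence $Eu=[e]$ and $u=u_*$. □

Let $Y_\eta(r)=\int_0^r\sigma(1+\eta\sigma)^{p-2}d\sigma=\eta^{-2}Y_1(\eta r)$. These functions and their conjugates satisfy $\Delta_2$ uniformly in $\eta$.

Let $\mathbb D$ be the unit ball or the upper half ball. In the ball, a matrix is *admissible* if it is trace free. In the half ball, admissible means $b\otimes\hat z$ with $b$ horizontal, and all fields are required to vanish on the flat side.

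**Lemma 6.3** *For each $K\ge1$ there is $C_0$ such that, for each $\theta\in(0,\frac18)$, the following holds for all sufficiently small $\eta$. Let $A$ be admissible with $|A|\le K$ and $|A+A^T|\ge1/K$. Suppose that $\operatorname{div}v=0$ and*

$$\operatorname{avg}_{\mathbb D}Y_1(|\nabla v-A|)\le\eta^2,\qquad\Big|\int_{\mathbb D}S(Ev):E\psi\Big|\le\eta^2\|\nabla\psi\|_p$$

*for all divergence-free $\psi\in W_0^{1,p}(\mathbb D)$. Then there is an admissible $A'$ with $|A'-A|\le C_0\eta$ and $\operatorname{avg}_{\theta\mathbb D}Y_1(|\nabla v-A'|)\le C_0\theta^2\eta^2$.*

**Proof.** Consider any sequence satisfying the hypotheses with $\eta_n\to0$. It suffices to verify the conclusion along a subsequence. We may assume that $E_n=A_n+A_n^T\to E_\infty$. Put $Y=Y_{\eta_n}$ and $f_n=(v_n-A_nx-c_n)/\eta_n$. Here $c_n=0$ in the half ball, and in the ball $c_n$ gives $f_n$ mean zero.

Then $\int Y(|\nabla f_n|)\le C$. So along a subsequence $f_n\rightharpoonup f$ in $W^{1,\min\{2,p\}}$, with $\|\nabla f\|_2\le C$.

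Let $S_n(B)=(S(E_n+\eta_nB)-S(E_n))/\eta_n$. Then $|S_n(B)|\le CY'(|B|)$, and $S_n(B)=S'(E_n)B+o(1)$ for $|B|\le\eta_n^{-1/4}$. Hence $S_n(Ef_n)$ is equi-integrable and converges weakly to $S'(E_\infty)Ef$. So $f$ solves a linear Stokes system with a constant positive definite viscosity tensor. It is smooth in the closure of $\frac12\mathbb D$, with bounds depending only on $K$ and $p$.

Let $g_n=f_n-f$. The functions $Y(|g_n|)$ are bounded in $W^{1,1}(\frac12\mathbb D)$ and tend to zero in measure. Hence they tend to zero in $L^1$. Take a cutoff $\zeta$ between $\frac14\mathbb D$ and $\frac12\mathbb D$, and let $\psi_n$ be $\zeta g_n$ minus its Bogovskii correction. Then

$$\int Y(|\nabla\psi_n-\zeta\nabla g_n|)\to0,\qquad \eta_n\|\nabla\psi_n\|_p\to0.$$

Testing with $\psi_n$ gives $\int\zeta S_n(Ef_n):Eg_n\to0$. Also $\int\zeta S_n(Ef):Eg_n\to0$, by weak convergence. The difference of the two integrands is at least $c\zeta Y(|Eg_n|)$. Korn's inequality now gives $\int_{\mathbb D/4}Y(|\nabla g_n|)\to0$. The conclusion holds for large $n$ with $A'=A_n+\eta_n\nabla f(0)$. □

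We now prove Theorem 2.2. Uniqueness is Lemma 6.1 with $i=j$. It also shows that $e\equiv0$ exactly when the load is zero.

*Step 1: a limit exists.* Put $\varepsilon=\sqrt\delta$ and

$$M=\delta^{-\gamma}+\sum_k|\lambda_k^\delta|\varepsilon^{-k}.$$

The $\lambda^\delta$ are bounded, and $kp>4$ for $k>j$. Hence $\Sigma(r)\le C(r^{4-jp}+M^p\varepsilon^4)$ for $r\ge\varepsilon$. Lemma 5.3 gives

$$K(x')\le C\big(\rho^{-j}+M(\varepsilon/\rho)^{4/p}\big).\tag{22}$$

In the slip regime $\rho^{-j}\le M(\varepsilon/\rho)^j$. In the force regime $\rho^{-j}=o(M)$ uniformly.

Take any sequence $\delta\to0$, and apply Lemma 5.2 with $r_n=\varepsilon$ and $M_n=M$. Along a subsequence we get a solution of (6) in $\mathbb R^2$ with $|e|\le C(1+|X|)^{-\kappa}$. Since $|\nabla P|\le C|X|^{-2}$, we can normalize $P(\infty)=0$. We may also assume that $\delta^{-\gamma}/M\to d$, so that

$$d+\sum_k|\lambda_k|=1.\tag{23}$$

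For $k\le j$ we have $\lambda_k=0$, except that $\lambda_j=d\lambda^0_j$ in the slip regime.

*Step 2: balance of forces.* Let $\nu\in\Lambda_k$ with $k>j$. The Euler–Lagrange equation of (3) gives

$$\int_\Omega S(Eu_\delta):E\Phi_\delta\nu=0.\tag{24}$$

Divide by $M^{p-1}\varepsilon^{4-k}$. Split the integral into the parts $I_1,I_2,I_3$ over $N_{R\varepsilon}$, $N_r\setminus N_{R\varepsilon}$ and $\Omega\setminus N_r$.

By (4) and (12), $\varepsilon^kE\Phi_\delta\nu$ converges locally uniformly in $(X,t)$ to some $[b]$ with $|b|\le C(1+|X|)^{-k}$. The field $b$ satisfies the last two equations of (6) with $\nu$ in place of $\lambda$. Hence

$$I_1\to\int_{|X|<R}\int_0^1|e|^{p-2}e\cdot b\,H\,dt\,dX.$$

After an integration by parts, this limit tends to $\mathcal F(\nu)$ as $R\to\infty$. The boundary term is $O(R^{4-k-\kappa(p-1)})$.

By (22) and Hölder's inequality on dyadic annuli,

$$|I_2|\le CR^{4/p-k}+CM^{1-p}\varepsilon^{k-4}\int_{R\varepsilon}^r\rho^{3-k-j(p-1)}d\rho.\tag{25}$$

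In the slip regime $M^{1-p}\le\varepsilon^{j(p-1)}$ and $k+j(p-1)>4$. So the last term of (25) is $O(R^{4-k-j(p-1)})$, and $I_3\to0$. Therefore $\mathcal F(\nu)=0$.

In the force regime $M^{1-p}\varepsilon^{k-4}=(\delta^{-\gamma}/M)^{p-1}\varepsilon^{k-j-1}$. So the last term of (25) is $O(r^{3-jp})$. If $k>j+1$, then $I_3\to0$. If $k=j+1$, then Proposition 2.1 and (21) give $\lim I_3=-d^{p-1}F(\nu)+O(r^{3-jp})$. Now let $R\to\infty$ and $r\to0$.

Thus the limit satisfies (8) with the load $d\lambda_j^0$ or $d^{p-1}F$. If $d=0$, Lemma 6.1 gives $\lambda=0$, contrary to (23). Hence $d>0$, and $(e/d,\,P/d^{p-1},\,\lambda/d)$ solves (6)–(8). This proves existence and the bound $M\le C\delta^{-\gamma}$.

From now on $M=\delta^{-\gamma}$, and $(e,P)$ is the solution of (6)–(8). By uniqueness, the convergences of Lemma 5.2 hold for the whole family $\delta\to0$.

*Step 3: proof of (9).* For $|x'|\ge R\varepsilon$, estimates (14) and (22) show that the cell means of $Eu_\delta/M$ are at most $CR^{-\kappa}+o(1)$. The same is true of $e$. Chain the pressure estimate from cell to cell, along rays and circles. The cell means of $\varepsilon M^{1-p}\pi_\delta$ then oscillate by at most $C\varepsilon\int_{R\varepsilon}^\infty\rho^{-2}d\rho=C/R$ in this region, and $|P|\le C/R$ there. Together with Lemma 5.2, this proves the assertion about the pressure.

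It remains to consider the strain at centers with $x_\delta'/\varepsilon\to X$. Form the flattened fields $\hat u/M$ at these centers. By (14), (15) and (22), their gradients are bounded in $L^p$ on every fixed unit cube, and for small $\delta$ the bound does not depend on the cube. Along a subsequence they converge weakly to a field $u_\infty$ in the slab.

On each fixed $Q_L$ the error in (16) tends to zero. Let $\hat w_\infty$ be the weak limit of $\hat w/M$. Test (16) with a cutoff of $\hat w/M-\hat w_\infty$ minus its Bogovskii correction. The correction tends to zero in $W^{1,p}$ by Rellich's theorem. So (11) shows that the convergence is locally strong, and $u_\infty$ solves (1).

By (14), the $L^p$ mean of $Eu_\infty-[e(X,\cdot)]$ over $Q_L$ is $O(L^{-\alpha})$. Lemma 6.2 gives $\nabla u_\infty=e(X,\cdot)\otimes\hat z$. This proves (9).

*Step 4: proof of (10).* The set $\{|e|\ge\eta\}$ is compact. So it suffices to consider Lebesgue points $x_\delta$ of $\nabla u_\delta$ whose coordinates tend to some $(X,t_*)$ with $A=e(X,t_*)\otimes\hat z\ne0$.

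Measure lengths in units of $h(x_\delta')$. By Step 3, $\nabla u_\delta/M$ converges locally in $L^p$ to the continuous field $e(X,t)\otimes\hat z$. Fix $\theta$ with $C_0\theta\le1$, and take $\eta_0$ arbitrarily small. Put

$$\eta_i=\eta_0\,\theta^{\,i\min\{1,p-1\}/2}.$$

If $0<t_*<1$, then for small $\delta$ the hypotheses of Lemma 6.3 hold with $\eta_0$ in a small fixed ball about $x_\delta$. Iterate the lemma with the parameters $\eta_i$. The successive matrices stay within $C\eta_0$ of $A$, so $|\nabla u_\delta(x_\delta)/M-A|\le C\eta_0$.

If $t_*\in\{0,1\}$, start at the wall point nearest to $x_\delta$ and subtract the rigid motion of that particle. Rotate by an angle $o(1)$ to make the tangent plane horizontal. Flatten the wall by a vertical shear and the Piola transform. On a half ball of radius $r$, the resulting error in the equation is $O((\delta r)^{\min\{1,p-1\}})$, as in (16). At the $i$-th step this is below $\eta_i^2$. Iterate in half balls until the radius is comparable to the distance from $x_\delta$ to the wall. Then continue in balls about $x_\delta$, in the unflattened variables. This gives the same bound.

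Since $\eta_0$ is arbitrary, (10) follows. □

**Proof of Corollary 2.3.** Part (a) follows from (9) and (10).

(b) Let $i=\#\{k:kp\le4\}$. For exceptional $p$ we have $\gamma=i/2$ and $ip\ge3$. Repeat Steps 1 and 2 with $i$ in place of $j$, and with $\delta^{-\gamma}|\log\delta|^{2/(p-1)}$ in place of $\delta^{-\gamma}$.

The first term in (22) gains at most a factor $|\log\delta|^{1/p}$, so it is $o(M)$. The last term in (25) is $O(|\log\delta|^{1/p'-1})$, and $I_3\to0$. Thus the limit satisfies (7) with $\kappa=4/p$ and has zero data. Lemma 6.1 and (23) give $d=1$. The upper bound follows from (14) and (22).

For the lower bound, Lemma 3.1(i) gives $s(\varepsilon)\le C\mathcal M_\delta$. This settles the slip regime, where $\lambda_j^\delta\to\lambda_j^0\ne0$. In the force regime $(j+1)p=4$, so

$$\Sigma(r)\le C\big(r^{4-jp}+\mathcal M_\delta^p\,\varepsilon^4|\log\delta|\big).$$

Take $\nu\in\Lambda_{j+1}$ with $F(\nu)\ne0$. By Lemma 5.3, the part of (24) over $N_r$ is at most $Cr^{3-jp}+C(\delta^\gamma\mathcal M_\delta)^{p-1}|\log\delta|^2$ in absolute value. The rest tends to $-F(\nu)+O(r^{3-jp})$. Fixing a small $r$ gives the claim.

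(c) Let $\Omega$ be the $\eta$-neighborhood of the convex hull of the particles. Take $\nu\ne0$ in $\Lambda_j$ in the slip regime, and in $\Lambda_{j+1}$ in the force regime. Define $\bar\Phi\nu$ by (4) with $\delta=0$, using a function $\bar\chi$ that is independent of $\eta$ and is not required to vanish near $\partial\Omega$. Let $\chi_0$ be $\bar\chi$ cut off near $\partial\Omega$, and put $U=\bar\Phi\nu-\Phi_0\nu$.

We claim that if $\|Eu_0\|_p$ stays bounded as $\eta\to0$, then $\lambda^0\to\nu$. An open piece of each $\partial\mathcal B^i$ lies on the boundary of the hull. In a fixed small ball centered on that piece, extend $u_0-\bar\Phi\nu$ by zero outside $\Omega$. It is bounded in $W^{1,p}$ by Korn's inequality. Every weak limit vanishes outside $\mathcal B^i$ and is rigid inside, so it is zero. This proves the claim.

In the slip regime $\bar\Phi\nu$ is a competitor in (3), so the energy is bounded. Hence $\lambda_j^0\ne0$ for small $\eta$.

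In the force regime, suppose $F(\nu)=0$ along a sequence $\eta\to0$. Testing with $u_0-U$ and using (21), we get

$$\|Eu_0\|_p^p=\int_\Omega S(Eu_0):E\bar\Phi\nu\le C\|Eu_0\|_p^{p-1}.$$

Then $\lambda^0\to\nu$, which contradicts $\lambda^0_{j+1}=0$. □
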